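\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leray}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Vn}{\mathcal{V}_n}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the critical regularity for the 3D Pitaevskii model}
\author{Claude}
\date{Autonomous unpublished manuscript}

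\begin{abstract}
We study Pitaevskii's model of superfluid helium, in which a nonlinear Schr\"odinger equation exchanges mass and momentum with the inhomogeneous incompressible Navier-Stokes equations. Jang, Jayanti, and Kukavica constructed global solutions on $\T^3$, in the presence of a linear drag, when the wavefunction and the velocity are small in $H^2\times H^1$. We prove global existence and uniqueness for data in the critical space $(H^{3/2}\cap B^0_{\infty,1})\times H^{1/2}$ that are close to a uniform state at rest. The result holds on $\T^3$ and on $\R^3$, with or without drag, and the density is only required to be bounded above and below. On the torus, the superfluid mass may be arbitrarily large. We also show that the condition on the wavefunction is sharp in the Sobolev scale: for some arbitrarily small data in $H^{3/2}\cap L^\infty$, the mass transfer prevents even a local solution in the same class.
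\end{abstract}

\maketitle

\section{Introduction and mathematical model}\label{sec:intro}

This article concerns the two-fluid model of superfluidity proposed by Pitaevskii \cite{Pit59}, posed on $\Omega=\T^3=\R^3/\Z^3$ or on $\Omega=\R^3$. The unknowns are the complex wavefunction $\psi$ of the superfluid, together with the density $\rho$, velocity $u$, and pressure $q$ of the normal fluid. We take the equations in the form studied in \cite{JJK3D,JJK2D}:
\begin{align}
\partial_t\psi+\lambda B\psi&=\frac i2\Delta\psi-i\mu|\psi|^p\psi, \tag{NLS}\label{NLS}\\
B=\frac12(-i\nabla-u)^2+\mu|\psi|^p&=-\frac12\Delta+iu\cdot\nabla+\frac12|u|^2+\mu|\psi|^p, \tag{CPL}\\
\partial_t\rho+\nabla\cdot(\rho u)&=2\lambda\Re(\bar\psi B\psi), \tag{CON}\label{CON}\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla q-\nu\Delta u+\alpha\rho u&=-2\lambda\Im(\nabla\bar\psi B\psi), \tag{NSE}\label{NSE}\\
\nabla\cdot u&=0, \tag{DIV}
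\end{align}
with the initial conditions
\begin{equation}
(\psi,u,\rho)|_{t=0}=(\psi_0,u_0,\rho_0). \tag{INI}\label{INI}
\end{equation}
The gradient forces that appear in \cite{JJK3D} have been included in $q$. The coupling constant $\lambda$, the interaction strength $\mu$, the viscosity $\nu$, and the exponent $p$ are positive. The drag coefficient $\alpha\ge0$ may vanish. The drag was added to the model in \cite{JJK2D} to make the velocity decay, and the total momentum is conserved when it is absent.

The source in \eqref{CON} is the rate at which superfluid turns into normal fluid. Its integral over $\Omega$ is non-negative, but it has no pointwise sign, and it contains two derivatives of $\psi$. Any existence theory has to prevent this term from exhausting the normal fluid along some particle path.

Jayanti and Trivisa \cite{JTloc} constructed local solutions in bounded domains. In \cite{JTuni}, they proved uniqueness provided that one of the solutions satisfies $\rho\in L^2_tW^{1,3}_x$ and $\partial_tu\in L^2_tL^3_x$. Global and almost global solutions on $\T^2$ were obtained by Jang, Jayanti, and Kukavica \cite{JJK2D}. The closest work to ours, and to our knowledge the strongest result so far in three dimensions, is \cite[Theorem~2.3]{JJK3D} by the same authors. It gives a global solution on $\T^3$ when $\alpha>0$, $p\ge1$, the density $\rho_0$ lies between two positive constants, and $(\psi_0,u_0)$ is small in $H^2\times H^1$. Uniqueness and the problem on $\R^3$ were left open there \cite[Remarks~2.5 and~2.8]{JJK3D}. For a related model without mass transfer, see \cite{AM15}.

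Much more is known when $\psi\equiv0$, i.e., for the inhomogeneous Navier-Stokes equations. Paicu, Zhang, and Zhang \cite{PZZ13} treated bounded densities by means of time-weighted estimates. Zhang \cite{Zha20} reached the critical space $\dot B^{1/2}_{2,1}$ for the velocity, and Danchin and Wang \cite{DW23} proved uniqueness in that setting. Hao, Shao, Wei, and Zhang \cite{HSWZ} then extended the theorem of Fujita and Kato \cite{FK64} in $\dot H^{1/2}$ to bounded densities; see \cite{AGZ,LNS} for further developments. In these works the density is simply transported, so its pointwise bounds are automatic.

Up to the lower-order terms containing $\mu$ and $\alpha$, the Pitaevskii model is invariant under
\[
(\psi,u,\rho)(t,x)\mapsto(\psi,ru,\rho)(r^2t,rx),\qquad r>0.
\]
The critical Sobolev space for $(\psi_0,u_0)$ is therefore $H^{3/2}\times H^{1/2}$, half a derivative below that of \cite{JJK3D}. In Theorem~\ref{thm:main}, we obtain unique global solutions at this regularity under the additional condition $\psi_0\in B^0_{\infty,1}$, which has the same scaling. No drag is needed, and the whole space is covered without a confining potential. On the torus, we allow every $p>0$, and the mean of $\psi_0$ need not be small, so that the superfluid may initially be the dominant phase. In Theorem~\ref{thm:sharp}, we show that $B^0_{\infty,1}$ cannot be replaced by $L^\infty$.

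The results are stated in Section~\ref{sec:main}, along with the tools for their proofs. Section~\ref{sec:apriori} contains the a priori estimates and the construction of solutions. Uniqueness is proved in Section~\ref{sec:unique}, and non-existence in Section~\ref{sec:sharp}.

\subsection{Notation}
We write $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$, and $L^r_tE$ for $L^r(I;E)$ when the time interval $I$ is clear. The Leray projector is $\Leray$; on $\T^3$, it preserves constants. We set
\[
\avg g:=\int_{\T^3}g\,dx\quad\text{if }\Omega=\T^3,\qquad \avg g:=0\quad\text{if }\Omega=\R^3 .
\]
Functions on $\T^3$ are identified with periodic functions on $\R^3$. The inhomogeneous Besov spaces $B^s_{r_1,r_2}$ are defined through Littlewood-Paley blocks $\Delta_j$, as in \cite{BCD}. In particular, $\norm g_\infty\le\norm g_{B^0_{\infty,1}}=\sum_{j\ge-1}\norm{\Delta_jg}_\infty$, and
\begin{equation}\label{embeddings}
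H^s\subset B^{3/2}_{2,1}\subset H^{3/2}\cap B^0_{\infty,1},\qquad s>\tfrac32 .
\end{equation}
Unless stated otherwise, the positive constants $C$ and $c$, and those implicit in $\lesssim$, depend only on $\lambda,\mu,\nu,\alpha,p$ and on the numbers $A,L,m_i,M_i$ in Theorem~\ref{thm:main}. We reserve $C_0$ for constants that depend only on $\lambda,\mu,p$.

\section{Main results and discussion}\label{sec:main}

\subsection{Solutions and the main theorems}
Let
\[
\gamma:=\frac{\lambda+i}2,\qquad f(\psi):=|\psi|^p\psi,\qquad D\psi:=\nabla\psi-iu\psi,\qquad V:=(u,\nabla\psi).
\]
In non-conservative form, the model reads
\begin{equation}\label{system}
\partial_t\psi-\gamma\Delta\psi=N,\qquad \partial_t\rho+\nabla\cdot(\rho u)=G,\qquad \Leray(\rho a-F)=\nu\Delta u,
\end{equation}
where
\begin{align*}
N&:=-i\lambda u\cdot\nabla\psi-\frac\lambda2|u|^2\psi-2\gamma\mu f(\psi), & G&:=2\lambda\Re(\bar\psi B\psi),\\
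F&:=-2\lambda\Im(\overline{D\psi}B\psi)=-2\lambda\Im(\nabla\bar\psi B\psi)-Gu, & a&:=\partial_tu+u\cdot\nabla u+\alpha u .
\end{align*}
We measure $V$ in the space $\X_T$ of functions on $(0,T)\times\Omega$ with finite norm
\[
\norm V_{\X_T}:=\sup_{0<t\le T}\big(\norm V_2+t^{\frac14}\norm V_{H^1}\big)+\norm{t^{-\frac14}V}_{L^2_tH^1}+\norm{t^{\frac14}V}_{L^2_tH^2}+\norm{t^{\frac14}\partial_tV}_{L^2_tL^2}.
\]
This is the regularity of a heat flow with data in $H^{1/2}$. The same weights are used in \cite{HSWZ}.

\begin{mydef}[Solutions]\label{def:sol}
A solution on $[0,T]$ is a triplet $(\psi,u,\rho)$ such that
\begin{enumerate}[(i)]
\item $\psi\in C([0,T];L^2)\cap L^\infty((0,T)\times\Omega)$, $V\in\X_T$, and $\nabla\cdot u=0$,
\item $\rho\in C([0,T];L^1_{\rm loc})$ and $\rho$ lies a.e.\ between two positive constants, and
\item \eqref{system} holds in the sense of distributions, and \eqref{INI} is satisfied.
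\end{enumerate}
A global solution is a solution on $[0,T]$ for every $T>0$.
\end{mydef}

\begin{rem}\label{rem:class}
The identity \eqref{product} below shows that the last equation in \eqref{system} is equivalent to \eqref{NSE} in this class. The solutions constructed in \cite{JJK3D} belong to the class, since they satisfy $V\in C_tH^1\cap L^2_tH^2$ and $\partial_tV\in L^2_tL^2$ on bounded time intervals, by \cite[Lemma~3.3]{JJK3D} and \eqref{NLS}.
\end{rem}

The mass transfer produced by the linear flow is measured by
\[
\Lin(\psi_0):=\lambda\int_0^\infty\norm{\Re(\bar\Psi\Delta\Psi)}_\infty\,dt,\qquad \Psi(t):=e^{t\gamma\Delta}\psi_0 .
\]
Our first theorem says that the density stays positive as soon as this quantity is below the minimum of $\rho_0$ and the data are nearly uniform.

\begin{thm}[Global existence and uniqueness]\label{thm:main}
Let $\alpha\ge0$, and assume that either $\Omega=\T^3$ and $p>0$, or $\Omega=\R^3$ and $p\ge1$. Fix $A>0$ and $0\le L<m_i\le M_i$. There exist $\veps_0,C>0$ with the following property. If $m_i\le\rho_0\le M_i$ a.e., $\nabla\cdot u_0=0$, and
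\begin{equation}\label{data}
\norm{\psi_0}_{B^0_{\infty,1}}\le A,\qquad \Lin(\psi_0)\le L,\qquad \veps:=\norm{u_0}_{H^{1/2}}+\norm{\psi_0-\avg{\psi_0}}_{H^{3/2}}\le\veps_0,
\end{equation}
then the Pitaevskii model has a global solution. Every solution on an interval $[0,T]$ with the same data coincides with it. Moreover, the following hold.
\begin{enumerate}[(i)]
\item We have $G\in L^1(0,\infty;L^\infty)$, $\rho\in C([0,\infty);L^s_{\rm loc})$ for $1\le s<\infty$, and
\begin{equation}\label{density}
0<m_i-L-C\veps\le\rho\le M_i+L+|\avg{\psi_0}|^2+C\veps .
\end{equation}
\item We have $(\psi,u)\in C([0,\infty);H^{3/2}\times H^{1/2})$, $|\psi|\le C$, and
\[
\norm V_{\X_1}+\sup_{t\ge1}\norm{V}_{H^1}+\norm{\nabla V}_{L^2(1,\infty;H^1)}\le C\veps .
\]
\item The energy $E:=\frac12\norm{\sqrt\rho u}_2^2+\frac12\norm{\nabla\psi}_2^2+\frac{2\mu}{p+2}\norm\psi_{p+2}^{p+2}$ satisfies
\[
E(t)+\int_0^t\Big(\nu\norm{\nabla u}_2^2+\alpha\norm{\sqrt\rho u}_2^2+2\lambda\norm{B\psi}_2^2\Big)\,ds=E(0),\qquad t\ge0 .
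\]
\item On $\T^3$, we have $\norm{\psi(t)}_2^p\le(\lambda\mu pt)^{-1}$. If also $\alpha=0$, then, as $t\to\infty$,
\[
u(t)\to U:=\frac{\int_{\T^3}\big(\rho_0u_0+\Im(\bar\psi_0\nabla\psi_0)\big)}{\int_{\T^3}\big(\rho_0+|\psi_0|^2\big)}\ \text{ in }H^1,\qquad \limsup_{t\to\infty}\frac{\log\norm{\psi(t)}_2^2}{t}\le-\lambda|U|^2 .
\]
\end{enumerate}
\end{thm}

By \eqref{embeddings} and \eqref{heat-besov} below, $\Lin(\psi_0)\le C_0\norm{\psi_0}_\infty\norm{\psi_0-\avg{\psi_0}}_{B^{3/2}_{2,1}}$. Taking $L=(m_i-m_f)/4$, we obtain a statement that can be compared directly with \cite[Theorem~2.3]{JJK3D}.

\begin{cor}\label{cor}
Let $\Omega,p,\alpha$ be as above, and fix $A>0$ and $0<m_f<m_i\le M_i$. There is $\veps_1>0$ such that, if $m_i\le\rho_0\le M_i$, $\nabla\cdot u_0=0$, and
\[
|\avg{\psi_0}|\le A,\qquad \norm{u_0}_{H^{1/2}}+\norm{\psi_0-\avg{\psi_0}}_{B^{3/2}_{2,1}}\le\veps_1,
\]
then there is a unique global solution, and $m_f\le\rho\le M_i+\frac12(m_i-m_f)+|\avg{\psi_0}|^2$. The same is true with $B^{3/2}_{2,1}$ replaced by $H^s$, for any $s>\frac32$.
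\end{cor}

The second theorem shows that the corollary fails for $s=\frac32$, and that the Besov index $1$ cannot be increased. Fix $\chi\in C_c^\infty(\{|x|<\frac14\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le\frac18$.

\begin{thm}[Non-existence at the endpoint]\label{thm:sharp}
Let $\Omega=\T^3$ or $\R^3$, and let $p>0$, $\alpha\ge0$, and $\eta>0$. The function
\begin{equation}\label{spiral}
\psi_0(x):=\eta\,\chi(x)\exp\Big(-i\log\log\frac1{|x|}\Big),
\end{equation}
extended periodically if $\Omega=\T^3$, belongs to $L^\infty\cap B^{3/2}_{2,r}$ for every $r>1$, with norm at most $C_r\eta$. In particular, it belongs to $L^\infty\cap H^{3/2}$. For any $u_0$, $\rho_0$, and $T>0$, there is no solution on $[0,T]$, in the sense of Definition~\ref{def:sol}, with data $(\psi_0,u_0,\rho_0)$.
\end{thm}

\begin{rem}
By Remark~\ref{rem:class}, Theorem~\ref{thm:main} implies that the solutions of \cite{JJK3D} are unique, after decreasing the smallness threshold there if necessary. Unlike in \cite{JTuni}, the density may be discontinuous.
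\end{rem}

\begin{rem}
Part (iv) describes an effect of removing the drag. If the total momentum is nonzero, then the normal fluid keeps moving relative to the superfluid, and the conversion takes place at an exponential rate.
\end{rem}

\begin{rem}
The threshold $\veps_0$ depends on $A$, and we do not treat large velocities. Theorem~\ref{thm:sharp} concerns the class of Definition~\ref{def:sol}, which has the regularity of the linear evolution of \eqref{spiral}. We make no claim about weaker notions of solution, or about the optimality of $H^{1/2}$ for $u_0$.
\end{rem}

\subsection{The strategy}
We split the wavefunction and the mass transfer as
\begin{equation}\label{duhamel}
\psi=\Psi+\phi,\qquad \phi(t):=\int_0^te^{(t-s)\gamma\Delta}N(s)\,ds,
\end{equation}
and
\begin{equation}\label{Gsplit}
\begin{gathered}
G=-\lambda\Re(\bar\psi\Delta\psi)+G_1+G_+,\\
G_1:=-2\lambda u\cdot\Im(\bar\psi\nabla\psi),\qquad G_+:=\lambda|u|^2|\psi|^2+2\lambda\mu|\psi|^{p+2}\ge0 .
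\end{gathered}
\end{equation}
The idea of using the parabolic smoothing of \eqref{NLS} to bound $G$ in $L^1_tL^\infty$ is taken from \cite{JJK3D}, where maximal regularity in $L^{1+\delta}_t$ is applied. At the critical regularity, we have to work in $L^1_t$ itself. The main observation is that $\Delta\phi\in L^1_tL^\infty$ whenever $V\in\X_T$ and $\psi$ is bounded, although $\Delta\Psi$ need not have this property. Hence the linear flow decides whether the density stays positive. Both theorems rest on this fact.

For large times, the mean of $u$ need not decay, and the mean of $\psi$ may decay very slowly. We therefore estimate $N$ in a seminorm that vanishes on constants, and we use the dissipation of the superfluid mass to control the product of the two means. The term $G_+$ is not small when the superfluid mass is large, but it can only increase the density.

\subsection{Parabolic smoothing and transport}
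The semigroup $e^{t\gamma\Delta}$ is the convolution over $\R^3$ with $K_t(x)=(4\pi\gamma t)^{-3/2}e^{-|x|^2/(4\gamma t)}$. Since $\Re\gamma>0$,
\begin{equation}\label{kernel}
\int_{\R^3}K_t=1,\qquad |\nabla^kK_t(x)|\le C_0t^{-\frac{3+k}2}e^{-|x|^2/(C_0t)},\quad k=0,1,2 .
\end{equation}
The usual $L^r$-$L^s$ smoothing estimates thus hold for all $t>0$ on functions with $\avg g=0$. On $\T^3$, they hold with an additional factor $e^{-t/C_0}$. We use the $\dot B^{1/2}_{6,1}$ seminorm
\[
[g]:=\int_{\R^3}\norm{g(\cdot+y)-g}_6\,\frac{dy}{|y|^{7/2}} .
\]
Directly from the definition,
\begin{equation}\label{algebra}
[g_1g_2]\le\norm{g_1}_\infty[g_2]+\norm{g_2}_\infty[g_1],\qquad [f(g)]\le(p+1)\norm g_\infty^p[g].
\end{equation}
Since $\norm{g(\cdot+y)-g}_6\le\min\{2\norm g_6,|y|\norm{\nabla g}_6\}$ and $\norm{g-\avg g}_6\le C_0\norm{\nabla g}_2$, we also have
\begin{equation}\label{interp}
[g]\le C_0\norm g_6^{\frac12}\norm{\nabla g}_6^{\frac12},\qquad [g]+\norm{g-\avg g}_\infty\le C_0\norm{\nabla g}_2^{\frac12}\norm{\nabla^2g}_2^{\frac12},
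\end{equation}
where the bound in $L^\infty$ is Agmon's inequality. The next lemma is a form of the classical description of Besov spaces by the heat flow (cf.\ \cite[Chapter~2]{BCD}).

\begin{lem}[Smoothing in $L^1_t$]\label{lem:heat}
For $g\in L^2\cap B^0_{\infty,1}$,
\begin{equation}\label{heat-besov}
\int_0^\infty\norm{\Delta e^{t\gamma\Delta}g}_\infty\,dt\le C_0\big(\norm{g-\avg g}_{B^0_{\infty,1}}+\norm{g-\avg g}_2\big).
\end{equation}
If $N\in L^1(0,T;L^2)$ and $\phi$ is given by \eqref{duhamel}, then, uniformly in $T$,
\begin{equation}\label{heat-duhamel}
\sup_{[0,T]}\norm{\phi-\avg\phi}_\infty+\int_0^T\norm{\Delta\phi}_\infty\,dt\le C_0\int_0^T[N]\,dt .
\end{equation}
\end{lem}

\begin{proof}
Write $e^{t\gamma\Delta}=e^{t(\gamma-\lambda/4)\Delta}e^{t\lambda\Delta/4}$. The first factor is bounded on $L^\infty$. Bernstein's inequality and the decay of the heat flow on dyadic blocks \cite[Lemma~2.4]{BCD} give
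\[
\norm{\Delta e^{t\gamma\Delta}\Delta_jg}_\infty\le C_04^je^{-4^jt/C_0}\norm{\Delta_j(g-\avg g)}_\infty,\qquad t\le1,\quad j\ge-1 .
\]
We integrate over $[0,1]$ and sum in $j$. For $t\ge1$, we use $\norm{\Delta e^{t\gamma\Delta}g}_\infty\le C_0t^{-7/4}\norm{g-\avg g}_2$. This proves \eqref{heat-besov}.

Next, let $g\in L^2$ with $[g]<\infty$. As $\Delta K_{t/2}$ has zero integral,
\[
\norm{\Delta e^{t\gamma\Delta}g}_\infty\le C_0t^{-\frac14}\norm{\Delta e^{t\gamma\Delta/2}g}_6\le C_0\int_{\R^3}t^{-\frac{11}4}e^{-|y|^2/(C_0t)}\norm{g(\cdot+y)-g}_6\,dy .
\]
Integration in $t$ gives $\int_0^\infty\norm{\Delta e^{t\gamma\Delta}g}_\infty\,dt\le C_0[g]$. Since $e^{t\gamma\Delta}g-\avg g=-\gamma\int_t^\infty\Delta e^{s\gamma\Delta}g\,ds$, we also get $\norm{e^{t\gamma\Delta}g-\avg g}_\infty\le C_0[g]$. Applying both bounds to $g=N(s)$ and integrating in $s$ yields \eqref{heat-duhamel}.
\end{proof}

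The nonlinear terms are estimated by means of
\[
Q:=|V|^2+|\nabla V|,\qquad b(t):=\norm V_{H^1}^{\frac12}\norm V_{H^2}^{\frac12}+\norm V_{H^1}^2 .
\]
By \eqref{interp}, Sobolev embedding, and H\"older's inequality in time,
\begin{equation}\label{b}
\norm V_\infty+[V]+\norm V_{H^1}+\norm Q_2+\norm Q_3\lesssim b,\qquad \norm b_{L^2(0,T)}\le\norm V_{\X_T}+\norm V_{\X_T}^2 .
\end{equation}

\begin{lem}[The nonlinear terms]\label{lem:nonlinear}
With constants that also depend on a bound for $\norm\psi_\infty$, we have
\begin{gather}
|B\psi|+|N|+|G|\lesssim Q+|\psi|,\qquad |F|+|\nabla N|+|u\cdot\nabla u|\lesssim|V|(Q+1),\label{pointwise}\\
\norm{gB\psi}_2\lesssim(1+b)\norm g_{H^1},\qquad \norm F_2+\norm{\nabla N}_2+\norm{u\cdot\nabla u}_2\lesssim b\norm V_{H^1}+\norm V_2,\label{L2bounds}\\
[N]\lesssim b^2+b,\qquad \norm N_\infty+\norm{G_1}_\infty+\norm{G_+}_\infty\lesssim b^2+1 .\label{Nbounds}
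\end{gather}
\end{lem}

\begin{proof}
The pointwise and $L^\infty$ bounds are read off from the definitions, and \eqref{L2bounds} follows from $\norm{gQ}_2\le\norm g_6\norm Q_3$. By \eqref{algebra} and \eqref{interp}, $[u\cdot\nabla\psi]\lesssim b^2$ and $[f(\psi)]\lesssim\norm{\nabla\psi}_{H^1}\lesssim b$. Finally, the first inequality in \eqref{interp} gives
\[
[|u|^2\psi]\lesssim\big(b\norm V_{H^1}\big)^{\frac12}\big(b\norm V_{H^2}+b^2\norm V_{H^1}\big)^{\frac12}\lesssim b^2+b^{\frac32}\norm V_{H^1}\lesssim b^2 .\qedhere
\]
\end{proof}

We record two properties of the solution class. First,
\begin{equation}\label{trace}
\X_T\subset C([0,T];H^{1/2}).
\end{equation}
Indeed, put $k=(1+|\xi|^2)^{1/2}$. On any interval $I\subset[0,T]$ of length $Tk^{-2}$, the Fourier transform satisfies $\sup_I|\hat V(\cdot,\xi)|\le\int_I(|\partial_t\hat V|+|I|^{-1}|\hat V|)\,dt$. Since $\int_It^{-1/2}\,dt\le2|I|^{1/2}$, it follows that
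\[
k\sup_{[0,T]}|\hat V(\cdot,\xi)|^2\le C_T\int_0^Tt^{\frac12}\big(|\partial_t\hat V|^2+k^4|\hat V|^2\big)\,dt,
\]
and \eqref{trace} follows by dominated convergence in $\xi$.

Second, every solution satisfies $u\in L^2_tL^\infty$ and $\partial_t\psi,B\psi,N,G\in L^2_tL^2$, by \eqref{b} and \eqref{pointwise}. Thus \eqref{duhamel} holds. By density of test functions, the continuity equation gives
\begin{equation}\label{product}
\frac d{dt}\int_\Omega\rho\zeta=\int_\Omega\rho(\partial_t\zeta+u\cdot\nabla\zeta)+\int_\Omega G\zeta,\qquad \zeta\in W^{1,1}_tL^1\cap L^2_t(W^{1,1}\cap L^2).
\end{equation}
In particular, $\zeta$ may be the product of two elements of $\X_T$.

We also need the following facts from the DiPerna-Lions theory \cite[Sections~II and~III]{DL89}.

\begin{lem}[Transport by a Sobolev velocity]\label{lem:DL}
Let $u\in L^1(t_1,t_2;H^1\cap L^\infty)$ be divergence-free, and let $G\in L^1(t_1,t_2;L^\infty)$. There is a measure-preserving flow $y\mapsto X_y(t)$ such that $X_y(t)=y+\int_{t_1}^tu(s,X_y(s))\,ds$ for a.e.\ $y$. Every bounded weak solution of $\partial_t\rho+\nabla\cdot(\rho u)=G$ belongs to $C([t_1,t_2];L^s_{\rm loc})$ for $s<\infty$, and for each $t$ and a.e.\ $y$,
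\begin{equation}\label{characteristics}
\rho(t,X_y(t))=\rho(t_1,y)+\int_{t_1}^tG(s,X_y(s))\,ds .
\end{equation}
\end{lem}

\section{A priori estimates}\label{sec:apriori}

Throughout this section, the hypotheses of Theorem~\ref{thm:main} are in force and $\veps\le1$. We carry out the estimates on a semi-Galerkin approximation, in the spirit of \cite{Kim87,JJK2D}, so that none of the calculations is formal.

\subsection{The approximate system}
Let $\Vn$ be the space of divergence-free $L^2$ fields with Fourier support in $\{|\xi|\le n\}$, and let $\Leray_n$ be the orthogonal projection onto it. Let $J_n$ be a standard non-negative mollifier. Set
\[
m:=\tfrac12(m_i-L),\qquad M:=M_i+m_i+A^2,
\]
and fix a smooth $\Theta\colon\R\to[m/2,2M]$ with $0\le\Theta'\le1$ and $\Theta(r)=r$ on $[m,M]$. We solve
\begin{equation}\label{approx}
\partial_t\psi-\gamma\Delta\psi=N,\qquad \partial_t\rho+u\cdot\nabla\rho=J_nG,\qquad \Leray_n(\varrho a-F)=\nu\Delta u,\qquad \varrho:=\Theta(\rho),
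\end{equation}
with $u(t)\in\Vn$ and data $(J_n\psi_0,\Leray_nu_0,J_n\rho_0)$. Note that
\begin{equation}\label{Gamma}
\partial_t\varrho+u\cdot\nabla\varrho=\Gamma:=\Theta'(\rho)J_nG,\qquad \norm\Gamma_\infty\le\norm G_\infty .
\end{equation}

\begin{lem}[Local solvability]\label{lem:local}
The system \eqref{approx} has a solution on a maximal interval $[0,T_*)$. On compact subintervals,
\[
\psi\in C_tH^2\cap L^2_tH^3,\qquad \partial_t\psi\in L^2_tH^2\cap H^1_tL^2,\qquad u\in H^2_t\Vn,\qquad \rho\in W^{1,\infty}_{t,x}.
\]
If $T_*<\infty$, then $\norm u_2+\norm\psi_{H^{7/4}}$ is unbounded as $t\to T_*$.
\end{lem}

\begin{proof}
Here the constants depend on $n$. All Sobolev norms are equivalent on $\Vn$. The map $(u,\psi)\mapsto(N,G,F)$ is Lipschitz from bounded subsets of $\Vn\times H^{7/4}$ to $L^2\times H^{-2}\times H^{-2}$. For the terms containing $\Delta\psi$, this follows from $H^{3/4}\cdot H^{-1/4}\subset H^{-2}$. Hence $J_nG\in C^1_b$ and $\Leray_nF\in\Vn$ are Lipschitz functions of $(u,\psi)$ on bounded sets.

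Given $(u,\psi)$ in a ball of $C([0,\tau];\Vn\times H^{7/4})$, we solve the second equation by characteristics. The resulting $\rho$ is bounded in $W^{1,\infty}$, and therefore depends on $(u,\psi)$ in a Lipschitz way in $L^\infty$. The operator $\mathcal M=\Leray_n\varrho$ on $\Vn$ is symmetric and at least $m/2$, so $\mathcal M^{-1}$ is bounded and Lipschitz in $\rho\in L^\infty$. We map $(u,\psi)$ to the pair
\[
u(0)+\int_0^t\mathcal M^{-1}\Leray_n\big(\nu\Delta u+F-\varrho u\cdot\nabla u-\alpha\varrho u\big)\,ds,\qquad e^{t\gamma\Delta}\psi(0)+\int_0^te^{(t-s)\gamma\Delta}N\,ds .
\]
Since $\norm{e^{t\gamma\Delta}}_{L^2\to H^{7/4}}\lesssim t^{-7/8}$ for $t\le1$, this is a contraction for small $\tau$. The continuation criterion follows, because $\rho$ stays bounded in $W^{1,\infty}$ on bounded intervals as long as $(u,\psi)$ is bounded in $\Vn\times H^{7/4}$.

The fixed point has $u\in C^1_t\Vn$ and $N\in L^\infty_tH^{3/4}$, so $\psi\in C_tH^2$. Then $N\in L^\infty_tH^1$, which gives $\psi\in L^2_tH^3\cap H^1_tH^1$. As $f\in C^1$, we get $N\in H^1_tL^2$. Together with $\partial_t\psi(0)\in H^1$, this gives the stated regularity of $\partial_t\psi$. Finally, $F\in H^1_tL^1$, and thus $u\in H^2_t\Vn$.
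\end{proof}

Regularizing the data preserves $\avg{\psi_0}$ and does not increase the norms in \eqref{data}. Until Section~\ref{sec:positive}, the triplet $(\psi,u,\rho)$ is the solution of \eqref{approx}, and $\Psi=e^{t\gamma\Delta}J_n\psi_0$. All constants are independent of $n$. We write $z:=\nabla\psi$, so that
\begin{equation}\label{z}
\partial_tz-\gamma\Delta z=\nabla N .
\end{equation}

\subsection{Superfluid mass estimate}
The following lemma is essentially \cite[Lemma~3.1]{JJK2D}. We keep the term $\norm{D\psi}_2^2$, which will take the place of the drag.

\begin{lem}[Dissipation of the superfluid mass]\label{lem:mass}
We have
\begin{equation}\label{mass}
\frac d{dt}\norm\psi_2^2+\lambda\norm{D\psi}_2^2+2\lambda\mu\norm\psi_{p+2}^{p+2}=0,\qquad \norm{\psi(0)}_2^2\le|\avg{\psi_0}|^2+\veps^2 .
\end{equation}
On $\T^3$, it follows that $|\avg\psi|\le\norm\psi_2\le\min\{A,(\lambda\mu pt)^{-1/p}\}$.
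\end{lem}

\begin{proof}
Multiply \eqref{NLS} by $2\bar\psi$, integrate, and take the real part. On $\T^3$, the mass $S=\norm\psi_2^2$ then satisfies $S'\le-2\lambda\mu S^{1+p/2}$ by H\"older's inequality, and we integrate this inequality.
\end{proof}

\subsection{Critical energy estimate}
We begin with a linear estimate. Interpolating between the $L^2$ and $H^1$ estimates of the linearized equation, in order to avoid derivatives of the density, is the method of \cite{PZZ13,Zha20,HSWZ}. We need a version with a force and with a source in the continuity equation.

\begin{lem}[Linear estimate]\label{lem:linear}
Let $T\le T_0$ with $T<T_*$, and suppose that $\int_0^T(\norm u_\infty^2+\norm\Gamma_\infty)\,dt\le K$. Let $R\in L^2(0,T;L^2)$, and let $w\in L^2_tH^2\cap H^1_tL^2$ solve either
\[
\Leray_n\big(\varrho(\partial_tw+u\cdot\nabla w)-R\big)=\nu\Delta w,\quad w(t)\in\Vn,\qquad\text{or}\qquad \partial_tw-\gamma\Delta w=R,
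\]
with $w(0)=w_0$. Then
\[
\norm w_{\X_T}\le C_{K,T_0}\big(\norm{w_0}_{H^{1/2}}+\norm{t^{\frac14}R}_{L^2_tL^2}\big).
\]
\end{lem}

\begin{proof}
Consider the first equation, which is a linear ODE in $\Vn$. Testing with $w$ and using \eqref{Gamma}, we get
\begin{equation}\label{lin0}
\frac12\frac d{dt}\int\varrho|w|^2+\nu\norm{\nabla w}_2^2=\frac12\int\Gamma|w|^2+\int R\cdot w .
\end{equation}
Testing with $\partial_tw$, and bounding $\Delta w$ directly from the equation, we get
\begin{equation}\label{lin1}
\frac d{dt}\norm{\nabla w}_2^2+c\big(\norm{\partial_tw}_2^2+\norm{\Delta w}_2^2\big)\le C\big(\norm u_\infty^2\norm{\nabla w}_2^2+\norm R_2^2\big).
\end{equation}
By Gr\"onwall's inequality, with constants depending on $K$ and $T_0$,
\begin{equation}\label{lin2}
\norm w_{L^\infty_tL^2\cap L^2_tH^1}\lesssim\norm{w_0}_2+\norm R_{L^1_tL^2},\qquad \norm w_{L^\infty_tH^1}\lesssim\norm{w_0}_{H^1}+\norm R_{L^2_tL^2}
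\end{equation}
on every interval $[0,s]\subset[0,T]$. For the second equation, \eqref{lin1} and \eqref{lin2} follow by testing with $\bar w$ and $-\Delta\bar w$. The rest of the proof applies to both equations.

Extend $R$ by zero, and fix $s>0$. Split $w_0=w_0^\flat+w_0^\sharp$, where $w_0^\flat$ contains the frequencies with $1+|\xi|^2\le1/s$. Apply the first bound in \eqref{lin2} to the solution with data $(w_0^\sharp,R)$, and the second to the solution with data $(w_0^\flat,0)$. This gives
\[
\int_0^{\min\{s,T\}}\norm w_{H^1}^2\,dt\lesssim\norm{w_0^\sharp}_2^2+s\norm{w_0^\flat}_{H^1}^2+\Big(\int_0^s\norm R_2\,dt\Big)^2 .
\]
We multiply by $s^{-3/2}$ and integrate over $s>0$. Fubini's theorem, with Hardy's inequality for the last term, yields
\[
\int_0^Tt^{-\frac12}\norm w_{H^1}^2\,dt\lesssim\norm{w_0}_{H^{1/2}}^2+\int_0^Tt^{\frac12}\norm R_2^2\,dt .
\]
Now multiply \eqref{lin1} by $t^{1/2}$. Differentiating the weight produces $\frac12t^{-1/2}\norm{\nabla w}_2^2$, whose integral has just been bounded. Gr\"onwall's inequality and the first bound in \eqref{lin2} control the remaining parts of $\norm w_{\X_T}$.
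\end{proof}

Let $A_1:=(\norm{K_1}_{L^1(\R^3)}+2)A+1$.

\begin{lem}[Bounded time intervals]\label{lem:short}
Let $T_0\ge1$. If $\veps$ is sufficiently small, depending also on $T_0$, then $T_*>T_0$, $|\psi|\le A_1$ on $[0,T_0]\times\Omega$, and
\[
\norm V_{\X_{T_0}}+\norm b_{L^2(0,T_0)}+\int_0^{T_0}[N]\,dt\le C_{T_0}\veps .
\]
\end{lem}

\begin{proof}
Let $T\le T_0$ with $T<T_*$. Assume that $|\psi|\le A_1$ on $[0,T]$ and that $\norm V_{\X_T}\le\delta$, where $\delta\le1$. Both assumptions hold strictly for small $T$ if $\veps\ll\delta$. The constants below may depend on $T_0$, but not on $\delta$.

By \eqref{heat-duhamel}, \eqref{b}, and \eqref{Nbounds},
\begin{equation}\label{short1}
\sup_{[0,T]}\norm{\phi-\avg\phi}_\infty+\int_0^T\big(\norm{\Delta\phi}_\infty+[N]\big)\,dt\le C\norm V_{\X_T}.
\end{equation}
Combining this with \eqref{Gsplit}, \eqref{heat-besov}, and \eqref{Nbounds}, we get $\int_0^T(\norm u_\infty^2+\norm G_\infty)\,dt\le C$. We may therefore apply Lemma~\ref{lem:linear} to $u$, with $R=F-\alpha\varrho u$, and to $z$, with $R=\nabla N$. In view of \eqref{L2bounds},
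\[
\norm V_{\X_T}^2\le C\veps^2+C\delta^2\norm V_{\X_T}^2+C\int_0^T\norm V_{\X_t}^2\,dt .
\]
Fix $\delta$ so that the second term is absorbed. The inequality also holds on shorter intervals, so Gr\"onwall's inequality gives $\norm V_{\X_T}\le C\veps$. By Lemma~\ref{lem:mass} and \eqref{short1},
\[
|\psi|\le|\avg\psi|+|\Psi-\avg\Psi|+|\phi-\avg\phi|\le A_1-1+C\veps .
\]
For small $\veps$, both assumptions are strictly improved. By continuity, the bounds hold for all $T\le T_0$ with $T<T_*$. They control $\norm u_2+\norm\psi_{H^2}$ away from $t=0$, and so $T_*>T_0$ by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Energy estimate for large times}
By Lemma~\ref{lem:mass}, the mean of $\psi$ becomes small after a time that does not depend on $A$. From then on, the estimates can be closed uniformly in time.

\begin{lem}[Global bounds]\label{lem:long}
There is $T_0=T_0(\lambda,\mu,p)\ge1$ such that, for $\veps$ sufficiently small, we have $T_*=\infty$, $|\psi|\le A_1$, and
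\begin{equation}\label{long}
\sup_{t\ge T_0}\norm V_{H^1}+\norm{\nabla V}_{L^2(T_0,\infty;H^1)}+\norm{\partial_tu+\alpha u}_{L^2(T_0,\infty;L^2)}\le C\veps .
\end{equation}
Moreover, $G=-\lambda\Re(\bar\Psi\Delta\Psi)+G_++\mathcal E$, where
\begin{equation}\label{transfer}
\int_0^\infty\norm{\mathcal E}_\infty\,dt\le C\veps,\qquad \int_0^\infty\norm{G_+}_\infty\,dt\le|\avg{\psi_0}|^2+C\veps .
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa\in(0,1)$ be a small number, to be fixed in Steps 1 and 2 in terms of $\lambda,\mu,p$. Choose $T_0\ge1$ with $(\lambda\mu pT_0)^{-1/p}\le\frac12\kappa^{1/p}$, and apply Lemma~\ref{lem:short}. For $T_0\le T<T_*$, define
\[
d(t):=\norm{\nabla u}_{H^1}+\norm z_{H^2},\qquad Y=Y(T):=\sup_{[T_0,T]}\norm V_{H^1}+\norm d_{L^2(T_0,T)} .
\]
Then $Y(T_0)\le C\veps$. Assume that $Y\le\delta$, where $\delta\le\kappa$. We shall prove that
\begin{equation}\label{bootstrap}
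Y\le C(\veps+Y^{\frac32}),
\end{equation}
with $C$ independent of $T$ and $\delta$. Time norms are taken over $[T_0,T]$ unless indicated otherwise.

By \eqref{interp},
\begin{equation}\label{osc}
\norm{u-\avg u}_\infty+[u]+\norm z_\infty+[z]\le C_0d,\qquad \norm{\psi-\avg\psi}_\infty+[\psi]\le C_0\norm z_{H^1}\le C_0\min\{d,Y\},
\end{equation}
and $|\avg u|\le Y$. If $\delta$ is small, Lemma~\ref{lem:mass} therefore gives $\norm\psi_\infty^p\le\kappa$ on $[T_0,T]$.

Let $h:=\norm u_\infty\norm\psi_\infty$. By \eqref{osc}, $h\le|\avg u||\avg\psi|+C_0d$. On $\T^3$, we also have $|\avg u||\avg\psi|\le\norm{u\psi}_2+C_0d$ and $\norm{u\psi}_2\le\norm{D\psi}_2+d$. Hence, on either domain,
\begin{equation}\label{h}
h\le\norm{D\psi}_2+C_0d,\qquad \norm h_{L^2_t}\le C,
\end{equation}
where the second bound is due to \eqref{mass}.

\smallskip\noindent\emph{Step 1: The Schr\"odinger equation.}
Since $\norm{|V||\nabla V|}_2\le\norm V_6\norm{\nabla V}_3$ and $\norm{|u|^2z}_2\le\norm u_6^2\norm z_6$, we have $\norm{\nabla N}_2\le C_0(Yd+\kappa\norm z_2)$. Testing \eqref{z} with $\bar z-\Delta\bar z$ gives
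\[
\frac d{dt}\norm z_{H^1}^2+\lambda\norm{\nabla z}_{H^1}^2\le C_0Yd^2+C_0\kappa\norm z_{H^2}^2 .
\]
On $\T^3$, the last term is absorbed for small $\kappa$, by the Poincar\'e inequality. On $\R^3$, we have
\[
\norm z_2\le\norm{D\psi}_2+\norm u_3\norm\psi_6\le\norm{D\psi}_2+C_0\kappa\norm z_2 .
\]
Thus $\norm z_{L^2_tL^2}\le C\veps$ by \eqref{mass}, and the rest of $\kappa\norm z_{H^2}^2$ is absorbed. In both cases,
\begin{equation}\label{step1}
\norm z_{L^\infty_tH^1}+\norm z_{L^2_tH^2}\le C(\veps+Y^{\frac32}).
\end{equation}

\smallskip\noindent\emph{Step 2: Integrability of $[N]$.}
We claim that
\begin{equation}\label{step2}
\int_{T_0}^T[N]\,dt\le CY .
\end{equation}
By \eqref{algebra},
\[
[N]\le C_0\big(\norm u_\infty[z]+[u]\norm z_\infty+\norm u_\infty^2[\psi]+h[u]+\norm\psi_\infty^p[\psi]\big).
\]
On $\R^3$, the means vanish and $p\ge1$. Hence \eqref{osc} gives $[N]\le Cd^2$, and \eqref{step2} follows.

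On $\T^3$, put $e(t):=\norm z_{H^1}+[z]$. Using $\norm u_\infty\le\kappa+C_0d$, we find $[N]\le C(d^2+hd+e)$, and also
\begin{align*}
\norm{\nabla N}_2&\le C_0\big(\norm{\nabla u}_2\norm z_\infty+\norm u_\infty\norm{\nabla z}_2+h\norm{\nabla u}_2+\norm u_6^2\norm z_6+\kappa\norm z_2\big)\\
&\le C_0(d^2+hd+\kappa e).
\end{align*}
For $g$ with zero mean, \eqref{interp} gives
\[
\norm{e^{t\gamma\Delta}g}_{H^1}+[e^{t\gamma\Delta}g]\le C_0t^{-\frac34}\exp(-t/C_0)\norm g_2 .
\]
The function of $t$ on the right is integrable on $(0,\infty)$. Duhamel's formula for \eqref{z}, started at $T_0$, therefore implies
\[
\int_{T_0}^Te\,dt\le C_0Y+C_0\int_{T_0}^T(d^2+hd+\kappa e)\,dt .
\]
We absorb the last term by taking $\kappa$ small. Then \eqref{h} yields
\begin{equation}\label{e}
\int_{T_0}^Te\,dt\le CY\qquad\text{on }\T^3,
\end{equation}
and \eqref{step2} follows. The numbers $\kappa$ and $T_0$ are now fixed.

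\smallskip\noindent\emph{Step 3: The mass transfer.}
By \eqref{Gsplit},
\[
\mathcal E=-\lambda\Re(\bar\psi\Delta\phi)-\lambda\Re(\bar\phi\Delta\Psi)+G_1 .
\]
Lemma~\ref{lem:short}, \eqref{step2}, and \eqref{heat-duhamel} show that
\[
\sup_{[0,T]}\norm{\phi-\avg\phi}_\infty+\int_0^T\norm{\Delta\phi}_\infty\,dt\le C(\veps+Y),
\]
while $\int_0^\infty\norm{\Delta\Psi}_\infty\,dt\le C$ by \eqref{heat-besov}. On $\T^3$, the mean of $\phi$ need not be small. However, $|\avg\phi|\le\int_0^t\norm N_1\,ds\le Ct$ and $\norm{\Delta\Psi}_\infty\le C\veps t^{-7/4}e^{-ct}$, so that $\int_0^T|\avg\phi|\norm{\Delta\Psi}_\infty\,dt\le C\veps$. Finally, $\norm{G_1}_\infty$ is at most $Cb^2$ on $[0,T_0]$ and at most $Chd$ on $[T_0,T]$. Therefore,
\begin{equation}\label{step3a}
\int_0^T\norm{\mathcal E}_\infty\,dt\le C(\veps+Y).
\end{equation}

Next, $\norm{G_+}_\infty\le\lambda h^2+2\lambda\mu\norm\psi_\infty^{p+2}$. Using $h\le Cb$ on $[0,T_0]$ and \eqref{h} afterwards, we get
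\[
\int_0^Th^2\,dt\le\int_0^T\norm{D\psi}_2^2\,dt+C(\veps+Y).
\]
On $\T^3$, the maximum of $|\psi|^{p+2}$ is at most its mean plus its oscillation, so $\norm\psi_\infty^{p+2}\le\norm\psi_{p+2}^{p+2}+C\norm z_{H^1}$. On $\R^3$, we have $\norm\psi_\infty^{p+2}\le C\norm z_{H^1}^2$. In each case, the integral over $[0,T]$ of the term containing $z$ is at most $C(\veps+Y)$, by Lemma~\ref{lem:short} together with \eqref{e} or the definition of $Y$. Now \eqref{mass} gives
\begin{equation}\label{step3b}
\int_0^T\norm{G_+}_\infty\,dt\le|\avg{\psi_0}|^2+C(\veps+Y).
\end{equation}
In particular,
\begin{equation}\label{step3c}
\int_0^T\big(\norm G_\infty+\norm\psi_\infty^{2p+2}\big)\,dt\le C .
\end{equation}

\smallskip\noindent\emph{Step 4: The Navier-Stokes equation.}
We have $\norm{B\psi}_2\le C(d+h+\norm\psi_{p+2}^{(p+2)/2})$, so $\norm{B\psi}_{L^2_tL^2}\le C$ by \eqref{mass} and \eqref{h}. Apply \eqref{lin0} with $w=u$ and $R=-2\lambda\Im(\bar zB\psi)-Gu-\alpha\varrho u$, and discard the drag. We obtain
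\[
\frac12\frac d{dt}\int\varrho|u|^2+\nu\norm{\nabla u}_2^2\le\frac32\norm G_\infty\norm u_2^2+2\lambda\norm z_\infty\norm{B\psi}_2\norm u_2 .
\]
By \eqref{step1}, \eqref{step3c}, and Gr\"onwall's inequality,
\begin{equation}\label{step4a}
\norm u_{L^\infty_tL^2}+\norm{\nabla u}_{L^2_tL^2}\le C(\veps+Y^{\frac32}).
\end{equation}
Next, we test the momentum equation with $\partial_tu+\alpha u$, and bound $\Delta u$ from the equation, to get
\begin{equation}\label{step4b}
\frac d{dt}\norm{\nabla u}_2^2+c\big(\norm{\partial_tu+\alpha u}_2^2+\norm{\Delta u}_2^2\big)\le C\big(\norm F_2^2+\norm{u\cdot\nabla u}_2^2\big).
\end{equation}
Since $|F|\le C|V|(|\nabla z|+|u||z|+h|u|+|\psi|^{p+1})$, we have
\[
\norm F_2+\norm{u\cdot\nabla u}_2\le C\big(Yd+Y^2h+\norm V_2\norm\psi_\infty^{p+1}\big).
\]
By \eqref{h}, \eqref{step1}, \eqref{step3c}, and \eqref{step4a}, the $L^2_t$ norm of the right side is at most $C(\veps+Y^{3/2})$. Integrating \eqref{step4b} completes the proof of \eqref{bootstrap}.

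We now fix $\delta$ with $C\delta^{1/2}\le\frac12$. Then \eqref{bootstrap} gives $Y\le2C\veps$, which is less than $\delta$ for small $\veps$. By continuity, this bound holds for all $T<T_*$, and $T_*=\infty$ by Lemma~\ref{lem:local}. The estimates \eqref{long} and \eqref{transfer} follow from this bound together with \eqref{step4b}, \eqref{step3a}, and \eqref{step3b}.
\end{proof}

\subsection{Higher-order energy estimate}
The next estimate is needed for compactness and for uniqueness. It requires no further smallness. We differentiate in time only, which avoids second derivatives of $f$.

\begin{lem}[Time derivatives]\label{lem:higher}
For every $T>0$,
\[
\norm V_{\X_T}+\sup_{0<t\le T}t^{\frac34}\big(\norm V_{H^2}+\norm{\partial_tV}_2\big)+\norm{t^{\frac34}\partial_tV}_{L^2(0,T;H^1)}\le C_T .
\]
\end{lem}

\begin{proof}
Constants may depend on $T$, and a subscript $t$ denotes a time derivative. The bound in $\X_T$ follows from Lemmas~\ref{lem:short} and~\ref{lem:long}, using \eqref{z} and \eqref{L2bounds} for $z_t$. Thus $\Lambda:=1+b$ is bounded in $L^2(0,T)$, and $\norm V_{H^1}\lesssim t^{-1/4}$. Put $\beta:=\norm{V_t}_2+t^{-3/4}$. The equations and \eqref{L2bounds} give
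\[
\norm V_{H^2}\lesssim\norm{V_t}_2+\Lambda\norm V_{H^1},\qquad \Lambda\norm V_{H^1}\lesssim t^{-\frac38}\norm V_{H^2}^{\frac12}+t^{-\frac34}.
\]
By Young's inequality, \eqref{b}, and \eqref{pointwise}, we deduce
\begin{equation}\label{beta}
\begin{gathered}
1+\norm V_{H^2}+\Lambda\norm V_{H^1}+\norm a_2+\norm{V\psi_t}_2\lesssim\beta,\\
\norm{\psi_t}_2\lesssim\Lambda,\qquad \norm{\nabla a}_2\lesssim\norm{\nabla V_t}_2+\Lambda\beta .
\end{gathered}
\end{equation}
The time derivatives of $u\cdot\nabla\psi$, $|u|^2\psi$, and $f(\psi)$ are bounded pointwise by $C(|V||V_t|+|V|^2|\psi_t|+|\psi_t|)$. Consequently,
\begin{equation}\label{timeder}
\norm{N_t}_2\lesssim\Lambda\beta,\qquad \norm{(B\psi)_t}_2\lesssim\norm{\nabla V_t}_2+\Lambda\beta,\qquad \norm{(D\psi)_t}_2\lesssim\beta .
\end{equation}

Differentiating the equation for $\psi$ in time and testing with $-\Delta\bar\psi_t$ gives
\[
\frac d{dt}\norm{z_t}_2^2+\lambda\norm{\nabla z_t}_2^2\le C\Lambda\beta\norm{\nabla V_t}_2 .
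\]
We also differentiate the momentum equation and test with $u_t$. Since $\varrho_t=\Gamma-\nabla\cdot(\varrho u)$, this gives
\begin{align*}
\frac12\frac d{dt}\int\varrho|u_t|^2+\nu\norm{\nabla u_t}_2^2
&\le\int\Gamma\Big(\frac{u_t}2-a\Big)\cdot u_t-\int\varrho(u_t\cdot\nabla u)\cdot u_t\\
&\quad-\int\varrho u\cdot\nabla(a\cdot u_t)+\int F_t\cdot u_t=:I_1+I_2+I_3+I_4 .
\end{align*}
By \eqref{L2bounds}, \eqref{beta}, and \eqref{timeder}, we have $|I_1|\lesssim\norm G_\infty\beta^2$ and
\begin{align*}
|I_2|+|I_3|+|I_4|&\lesssim\norm{\nabla u}_3\norm{u_t}_2\norm{u_t}_6+\norm u_\infty\big(\norm{\nabla a}_2\norm{u_t}_2+\norm a_2\norm{\nabla u_t}_2\big)\\
&\quad+\norm{(D\psi)_t}_2\norm{u_tB\psi}_2+\norm{D\psi}_\infty\norm{(B\psi)_t}_2\norm{u_t}_2\\
&\lesssim\Lambda\beta\norm{\nabla V_t}_2+\Lambda^2\beta^2 .
\end{align*}
The quantity $W:=\int\varrho|u_t|^2+\norm{z_t}_2^2$ is comparable to $\norm{V_t}_2^2$, and we arrive at
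\[
\frac d{dt}\big(t^{\frac32}W\big)+ct^{\frac32}\norm{\nabla V_t}_2^2\le\frac32t^{\frac12}W+C\big(\Lambda^2+\norm G_\infty\big)\big(t^{\frac32}W+1\big).
\]
The functions $t^{1/2}W$, $\Lambda^2$, and $\norm G_\infty$ are bounded in $L^1(0,T)$. Gr\"onwall's inequality and \eqref{beta} finish the proof.
\end{proof}

\subsection{Positivity of the density and passage to the limit}\label{sec:positive}
We now restore the index $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for uniqueness]
We integrate the second equation in \eqref{approx} along characteristics. Since $J_n$ preserves signs and does not increase the $L^\infty$ norm, \eqref{transfer} yields
\[
m_i-\Lin(J_n\psi_0)-C\veps\le\rho_n\le M_i+\Lin(J_n\psi_0)+|\avg{\psi_0}|^2+C\veps .
\]
For $t>0$, the functions $\Psi(t)$ and $\Delta\Psi(t)$ are uniformly continuous. Hence $\Lin(J_n\psi_0)\to\Lin(\psi_0)\le L$, by \eqref{heat-besov} and dominated convergence. If $C\veps_0<m$, then $m\le\rho_n\le M$ for all large $n$. The truncation is then inactive, i.e., $\varrho_n=\rho_n$.

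\smallskip\noindent\emph{Compactness.}
By Lemmas~\ref{lem:mass} and~\ref{lem:higher}, the sequence $(\psi_n,V_n)$ is bounded in $C^{1/4}([0,T];L^2)$ and in $L^\infty(\tau,T;H^2)$, for all $0<\tau<T$. Along a subsequence, it converges in $C([\tau,T];H^{7/4}_{\rm loc})$ for all such $\tau$ and $T$, and $\rho_n\to\rho$ weakly-$*$ in $L^\infty$. The limit satisfies \eqref{density} and the bounds on $\psi$ and $V$ in Lemmas~\ref{lem:short}--\ref{lem:higher}. The uniform H\"older bound shows that $(\psi,u)$ attains the initial data.

The terms $N_n$, $F_n$, and $J_nG_n$ converge to $N$, $F$, and $G$ in $C([\tau,T];L^2_{\rm loc})$. By lower semicontinuity, $G\in L^1(0,\infty;L^\infty)$. Since $u_n$ and $G_n$ are bounded in $L^2(0,T;L^2)$, we may pass to the limit in the first two equations, including the initial condition for $\rho$. Lemma~\ref{lem:DL} gives the time continuity of $\rho$. For the third equation, we write
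\[
\rho_na_n=\partial_t(\rho_nu_n)+\nabla\cdot(\rho_nu_n\otimes u_n)-u_nJ_nG_n+\alpha\rho_nu_n .
\]
The right side converges in distributions, and its limit equals $\rho a$ by \eqref{product}. The functions $\rho_na_n-F_n$ are bounded in $L^2(\tau,T;L^2)$, and hence converge weakly there to $\rho a-F$. As $\Leray_n\to\Leray$ strongly, the limit solves \eqref{system}. Together with \eqref{trace}, this proves existence, (i), and (ii).

\smallskip\noindent\emph{Energy equality.}
Let $H\psi:=-\frac12\Delta\psi+\mu f(\psi)$, so that $\partial_t\psi=-iH\psi-\lambda B\psi$. Since $\psi$ is bounded and belongs to $L^2_tH^2\cap H^1_tL^2$,
\[
\frac d{dt}\Big(\frac12\norm{\nabla\psi}_2^2+\frac{2\mu}{p+2}\norm\psi_{p+2}^{p+2}\Big)=2\Re\int\overline{H\psi}\,\partial_t\psi=-2\lambda\Re\int\overline{H\psi}\,B\psi .
\]
By \eqref{product} with $\zeta=\frac12|u|^2$, and the momentum equation,
\[
\frac12\frac d{dt}\norm{\sqrt\rho u}_2^2+\nu\norm{\nabla u}_2^2+\alpha\norm{\sqrt\rho u}_2^2=\int\Big(F\cdot u+\frac12G|u|^2\Big)=-2\lambda\Re\int\overline{(B\psi-H\psi)}\,B\psi .
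\]
The sum of these two identities gives (iii).

\smallskip\noindent\emph{Large-time behavior.}
Let $\Omega=\T^3$. The proof of Lemma~\ref{lem:mass} applies to the limit and gives the first claim in (iv). Suppose that $\alpha=0$. By \eqref{product} and \eqref{mass}, the total mass $\int(\rho+|\psi|^2)$ is conserved. So is the total momentum, because $\Re\int\nabla\bar\psi H\psi=0$ and
\[
\frac d{dt}\Im\int\bar\psi\nabla\psi=-2\Im\int\nabla\bar\psi\,\partial_t\psi=2\lambda\Im\int\nabla\bar\psi B\psi=-\frac d{dt}\int\rho u .
\]
By \eqref{long}, both $\norm{\nabla u}_2^2$ and its derivative are integrable on $[T_0,\infty)$, so $\norm{\nabla u}_2\to0$. Moreover, $\norm\psi_2\to0$, the norm $\norm{\nabla\psi}_2$ is bounded, and $\int\rho u=\avg u\int\rho+O(\norm{\nabla u}_2)$. The two conservation laws now imply that $u\to U$ in $H^1$.

The last claim is clear if $U=0$. Otherwise, we may assume that $0<|U|\le C\veps_0\le\pi$. Then $|2\pi k-U|\ge|U|$ and $|2\pi k-U|\ge c_U(1+|k|)$ for all $k\in\Z^3$. As $\norm{(u-U)\psi}_2\le C\norm{u-U}_{H^1}\norm\psi_{H^1}$, we obtain
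\[
\norm{D\psi}_2\ge(1-o(1))\norm{(\nabla-iU)\psi}_2\ge(1-o(1))|U|\norm\psi_2,\qquad t\to\infty .
\]
Inserting this into \eqref{mass} completes the proof of (iv).
\end{proof}

\section{Uniqueness}\label{sec:unique}

We estimate the difference of the densities by duality, as in \cite{Hof06,DW23}. The velocity is not known to belong to $L^1_tW^{1,\infty}$. We use instead the observation of Hao, Shao, Wei, and Zhang \cite{HSWZ} that $t^{1/2}\nabla u\in L^2_tL^\infty$ is an adequate substitute. The additional point here is that the difference of the mass transfers is controlled in $L^2_tL^2$ by the dissipation of \eqref{NLS}. In this section, the constants may depend on $T$ and on the two solutions.

\begin{lem}\label{lem:lip}
The solution constructed in Section~\ref{sec:apriori} satisfies
\begin{equation}\label{k1}
k_1(t):=t^{\frac34}\norm a_{H^1}+t^{\frac12}\norm a_3\in L^2(0,T)
\end{equation}
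and
\begin{equation}\label{lip}
\exp\Big(\int_s^t\norm{\nabla u}_\infty\,d\tau\Big)\le C\Big(\frac ts\Big)^{\frac14},\qquad 0<s<t\le T .
\end{equation}
\end{lem}

\begin{proof}
The bounds of Lemma~\ref{lem:higher} give $\norm Q_6\lesssim\norm V_{H^2}+b\norm V_{H^1}\lesssim t^{-3/4}$. Hence, by \eqref{b} and \eqref{pointwise},
\[
t^{\frac34}\big(\norm a_{H^1}+\norm F_6\big)\lesssim t^{\frac34}\norm{\partial_tV}_{H^1}+1+b\in L^2(0,T).
\]
By \eqref{L2bounds}, we also have $t^{1/4}a\in L^2_tL^2$, and \eqref{k1} follows by interpolation. Since $\nu\Delta u=\Leray(\rho a-F)$, the Calder\'on-Zygmund inequality gives $t^{3/4}\nabla^2u\in L^2_tL^6$. By the Gagliardo-Nirenberg inequality,
\[
t\norm{\nabla u}_\infty^2\lesssim\big(t^{\frac14}\norm{\nabla u}_6\big)\big(t^{\frac34}\norm{\nabla^2u}_6\big)\in L^1(0,T).
\]
Therefore, $\int_s^t\norm{\nabla u}_\infty\,d\tau\le C(\log(t/s))^{1/2}\le\frac14\log(t/s)+C^2$.
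\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
Let $(\tilde\psi,\tilde u,\tilde\rho)$ be any solution on $[0,T]$ with the same data, and mark the quantities associated with it by a tilde. Set
\[
\varphi:=\tilde\psi-\psi,\qquad w:=\tilde u-u,\qquad \sigma:=\tilde\rho-\rho,\qquad k:=1+b+\tilde b\in L^2(0,T),
\]
and
\[
e_0:=\norm w_2+\norm\varphi_{H^1},\qquad e_1:=\norm w_{H^1}+\norm\varphi_{H^2},\qquad Z(t)^2:=\sup_{[0,t]}e_0^2+\int_0^te_1^2\,ds .
\]

\smallskip\noindent\emph{Step 1: The coupling terms.}
The differences of $u\cdot\nabla\psi$, $|u|^2\psi$, and $f(\psi)$ between the two solutions are bounded in $L^2$ by
\[
C\big(\norm V_\infty+\norm{\tilde V}_\infty\big)\big(\norm w_2+\norm{\nabla\varphi}_2\big)+C\norm u_6^2\norm\varphi_6+C\norm\varphi_2\lesssim ke_0 .
\]
Also, $\tilde D\tilde\psi-D\psi=\nabla\varphi-iw\tilde\psi-iu\varphi$, and $u\in L^\infty_tL^3$ by \eqref{trace}. Using \eqref{L2bounds} for $\bar\varphi B\psi$, we obtain
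\begin{equation}\label{diff}
\begin{gathered}
\norm{\tilde N-N}_2\lesssim ke_0,\qquad \norm{\tilde D\tilde\psi-D\psi}_2\lesssim e_0,\\
\norm{\tilde B\tilde\psi-B\psi}_2+\norm{\tilde G-G}_2\lesssim e_1+ke_0 .
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{diffF}
\begin{aligned}
\Big|\int(\tilde F-F)\cdot w\Big|&\lesssim\norm{\tilde D\tilde\psi-D\psi}_2\norm{wB\psi}_2+\norm{\tilde D\tilde\psi}_\infty\norm{\tilde B\tilde\psi-B\psi}_2\norm w_2\\
&\lesssim ke_0e_1+k^2e_0^2 .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: The density.}
We have $\partial_t\sigma+\nabla\cdot(\sigma u)=-\nabla\cdot(\tilde\rho w)+\tilde G-G$. Fix $t>0$ and $\zeta\in C_c^\infty(\Omega)$. For $0<s\le t$, let $\zeta^s$ solve $\partial_s\zeta^s+u\cdot\nabla\zeta^s=0$ with $\zeta^t=\zeta$. By \eqref{lip}, the flow of $u$ between the times $s$ and $t$ is Lipschitz with constant $C(t/s)^{1/4}$. It also preserves measure, so
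\[
\norm{\zeta^s}_2=\norm\zeta_2,\qquad \norm{\nabla\zeta^s}_{3/2}\le C(t/s)^{\frac14}\norm{\nabla\zeta}_{3/2}.
\]
The functions $\zeta^s$ are uniformly bounded, and they are supported in a fixed compact set because $u\in L^1_tL^\infty$. Thus $\int\sigma(s)\zeta^s\to0$ as $s\to0$, and \eqref{product}, applied to both solutions, gives
\[
\int\sigma(t)\zeta=\int_0^t\!\!\int\Big(\tilde\rho w\cdot\nabla\zeta^s+(\tilde G-G)\zeta^s\Big)\,dx\,ds .
\]
By interpolation and \eqref{diff}, $\norm w_{L^4(0,t;L^3)}+\norm{\tilde G-G}_{L^2(0,t;L^2)}\lesssim Z(t)$. H\"older's inequality then yields
\[
\Big|\int\sigma(t)\zeta\Big|\lesssim Z(t)\big(t^{\frac34}\norm{\nabla\zeta}_{3/2}+t^{\frac12}\norm\zeta_2\big).
\]
By density, this holds for all $\zeta\in W^{1,3/2}\cap L^2$. We choose $\zeta=a\cdot w$, for which $\norm\zeta_{W^{1,3/2}}\lesssim\norm a_{H^1}\norm w_{H^1}$ and $\norm\zeta_2\le\norm a_3\norm w_6$. Hence, for a.e.\ $t$,
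\begin{equation}\label{sigma}
\Big|\int\sigma a\cdot w\Big|\lesssim k_1Ze_1 .
\end{equation}

\smallskip\noindent\emph{Step 3: The energy of the difference.}
The differences satisfy $\partial_t\varphi-\gamma\Delta\varphi=\tilde N-N$ and
\[
\Leray\Big(\tilde\rho(\partial_tw+\tilde u\cdot\nabla w+\alpha w)+\tilde\rho w\cdot\nabla u+\sigma a-(\tilde F-F)\Big)=\nu\Delta w .
\]
We test these equations with $\bar\varphi-\Delta\bar\varphi$ and $w$, respectively, and use \eqref{product} for $\tilde\rho$. Besides the terms estimated in \eqref{diff}--\eqref{sigma}, we meet only
\[
\int\big(|\tilde G|+|\nabla u|\big)|w|^2\lesssim ke_0e_1,
\]
where we used \eqref{b} and \eqref{pointwise}. By Young's inequality,
\[
\frac d{dt}\Big(\int\tilde\rho|w|^2+\norm\varphi_{H^1}^2\Big)+ce_1^2\le C(k^2+k_1^2)Z^2 .
\]
Since $\tilde\rho$ is bounded below and $e_0(0)=0$, we get $Z(t)^2\le C\int_0^t(k^2+k_1^2)Z^2\,ds$. By Gr\"onwall's inequality, $Z\equiv0$. Step 2 then shows that $\sigma\equiv0$.
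\end{proof}

\section{Loss of positivity at the endpoint}\label{sec:sharp}

The phase of \eqref{spiral} increases with $|x|$, so the superfluid flows away from the origin at every scale. It is replenished at the expense of the normal fluid. We show that each full turn of the phase removes a fixed amount of density from the particles near the origin. Since the phase makes infinitely many turns, no bounded initial density can supply this amount.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: Regularity of the data.}
For $0<|x|\le\frac14$ and $k=1,2$, we have $|\nabla^k\psi_0(x)|\le C\eta|x|^{-k}/\log(1/|x|)$. Thus, for small $|y|$,
\[
\norm{\nabla\psi_0(\cdot+y)-\nabla\psi_0}_2^2\lesssim\int_{|x|\le3|y|}|\nabla\psi_0|^2+|y|^2\int_{|y|\le|x|\le1/4}|\nabla^2\psi_0|^2\lesssim\frac{\eta^2|y|}{\log^2(1/|y|)} .
\]
Near the origin, $1/\log(1/|y|)$ belongs to $L^r(|y|^{-3}dy)$ for every $r>1$. By the characterization of Besov spaces through differences, $\nabla\psi_0\in B^{1/2}_{2,r}$. This proves the first claim.

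\smallskip\noindent\emph{Step 2: The linear flow.}
From now on, the constants may depend on $\eta$. For $0<t\le8^{-4}$, let
\[
\ell(t):=\log\frac1{\sqrt t},\qquad \omega(t):=\eta e^{-i\log\ell(t)},\qquad\text{so that}\qquad \omega'=\frac{i\omega}{2t\ell}.
\]
We claim that
\[
|\psi_0(\sqrt t\,\xi)-\omega(t)|\le\frac{4\eta\,|\log|\xi||}{\ell(t)}\qquad\text{for a.e. }\xi\in\R^3 .
\]
If $|\log|\xi||>\ell/2$, this holds because the left side is at most $2\eta$. Otherwise, $\sqrt t|\xi|\le t^{1/4}\le\frac18$, and the left side is at most $\eta|\log(\ell-\log|\xi|)-\log\ell|\le2\eta|\log|\xi||/\ell$.

Since $\Psi-\omega=K_t*(\psi_0-\omega)$, the claim and \eqref{kernel} imply
\begin{equation}\label{profile}
|\Psi(t,x)-\omega(t)|+\sqrt t\,|\nabla\Psi(t,x)|+t|\Delta\Psi(t,x)|\le\frac C{\ell(t)},\qquad |x|\le\sqrt t .
\end{equation}

\smallskip\noindent\emph{Step 3: The nonlinear part.}
Suppose that $(\psi,u,\rho)$ is a solution on $[0,T]$ with $\psi(0)=\psi_0$. The constants may now depend on this solution, but not on the times $t_1,t_2$ or the point $y$ below. Since $b\in L^2(0,T)$, the bounds \eqref{Nbounds} and \eqref{heat-duhamel} show that $N$, $G_1$, $G_+$, and $\Delta\phi$ belong to $L^1(0,T;L^\infty)$. Therefore,
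\begin{equation}\label{remainder}
G+\lambda\Re(\bar\psi\Delta\Psi)\in L^1(0,T;L^\infty),\qquad \theta(t_2):=\sup_{[0,t_2]}\norm\phi_\infty\to0\quad\text{as }t_2\to0 .
\end{equation}
Take $t_2\le\min\{T,8^{-4}\}$ so small that $\norm u_{L^2(0,t_2;L^\infty)}\le\frac12$, and let $0<t_1<t_2$. Then $G\in L^1(t_1,t_2;L^\infty)$, and Lemma~\ref{lem:DL} applies on $[t_1,t_2]$. For a.e.\ $y$ with $|y|\le\frac12\sqrt{t_1}$,
\[
|X_y(t)|\le\tfrac12\sqrt{t_1}+\sqrt t\,\norm u_{L^2(0,t_2;L^\infty)}\le\sqrt t,\qquad t_1\le t\le t_2 .
\]
Thus \eqref{profile} is available along the entire path.

\smallskip\noindent\emph{Step 4: The mass transfer along a path.}
All functions are now evaluated at $(t,X_y(t))$. Note that
\[
I:=\int_{t_1}^{t_2}\frac{dt}{2t\ell}=\log\frac{\ell(t_1)}{\ell(t_2)},\qquad\text{whereas}\qquad \int_0^{t_2}\frac{dt}{t\ell^2}\le C .
\]
Let $g(t):=\Psi(t,X_y(t))$, so that $g'=\gamma\Delta\Psi+u\cdot\nabla\Psi$. By \eqref{profile} and the Cauchy-Schwarz inequality,
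\[
\int_{t_1}^{t_2}|u\cdot\nabla\Psi|\,dt\le C,\qquad \int_{t_1}^{t_2}|\psi-\omega||\Delta\Psi|\,dt\le C\int_{t_1}^{t_2}\Big(\frac1\ell+\theta(t_2)\Big)\frac{dt}{t\ell}\le C+C\theta(t_2)I .
\]
An integration by parts, together with \eqref{profile}, gives
\[
\int_{t_1}^{t_2}\bar\omega g'\,dt=\int_{t_1}^{t_2}\bar\omega\omega'\,dt+\bar\omega(g-\omega)\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\bar\omega'(g-\omega)\,dt=i\eta^2I+O(1).
\]
Combining the last two displays, we find
\[
\Big|\int_{t_1}^{t_2}\bar\psi\Delta\Psi\,dt-\frac{i\eta^2}\gamma I\Big|\le C+C\theta(t_2)I .
\]
Since $\Re(i/\gamma)=2/(1+\lambda^2)$, it follows from \eqref{characteristics} and \eqref{remainder} that
\[
\rho(t_2,X_y(t_2))-\rho(t_1,y)\le C-\Big(\frac{2\lambda\eta^2}{1+\lambda^2}-C\theta(t_2)\Big)I\qquad\text{for a.e. }|y|\le\tfrac12\sqrt{t_1}.
\]
Fix $t_2$ so that the expression in parentheses is positive, and let $t_1\to0$. Then $I\to\infty$, while $\rho(t_1,\cdot)$ remains bounded. As the flow preserves measure, $\rho(t_2,\cdot)$ is negative on a set of positive measure. This contradicts Definition~\ref{def:sol}.
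\end{proof}

\end{document}
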